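\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\ord}{ord}
\newcommand{\tX}{\widetilde X}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
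\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Gm}{\mathbf{G}_m}

\title{Weighted roofs and $K$-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, in all dimensions and for all weights, the $K$-equivalent maps between smooth projective varieties that are resolved by one weighted blow-up on each side.
Exactly three types have to be added to Kanemitsu's eight: generalized pagoda flops, a series of flops along Lagrangian Grassmannians, and a flop along the adjoint variety of $G_2$.
We construct these maps and determine their formal local structure.
Unless both blow-ups are ordinary, $K$-equivalence need not be assumed: it holds as soon as the map is an isomorphism in codimension one.
\end{abstract}

\maketitle

\section*{Introduction}

A birational map $\chi\colon X_1\dto X_2$ of smooth projective varieties is \emph{$K$-equivalent} if the two canonical divisors have the same pull-back to a common resolution.
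It is \emph{simple} if one blow-up along a smooth center on each side already gives such a resolution.
Li classified simple $K$-equivalent maps up to dimension five \cite{Li19}.
Kanemitsu \cite[Theorems~0.2 and~0.3]{Kan22} proved that their exceptional divisors are smooth families of \emph{roofs}, that is, of Fano manifolds of Picard number two and index $r$ with two $\bP^{r-1}$-bundle structures.
He found eight types of roofs,
\[
A_{r-1}\times A_{r-1},\quad A^M_r,\quad A^G_{2r-2},\quad C_{\frac{3r}{2}-1},\quad D_r,\quad F_4,\quad G_2,\quad G_2^\dagger ,
\]
and showed that no other type occurs if $\dim X_i\le 8$, if $r=2$, or if the bases of the roof have dimension at most $r+2$.
Recently Rampazzo and Zhang proved that his list is complete in every dimension \cite[Theorems~A and~B]{RZ26}.

Simple maps, however, leave out some of the most familiar flops.
In dimension three only the Atiyah flop is simple.
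Reid's pagoda \cite{Rei83}, the flop of the singularity $uv=w^2-z^{2k}$ with $k\geq2$, is not, although it is resolved by a single \emph{weighted} blow-up on each side.
This suggests allowing arbitrary weights, and the aims of this paper are
\begin{enumerate}
\item to extend Kanemitsu's structure theorem to weighted blow-ups;
\item to classify completely the building blocks that appear in this way.
\end{enumerate}

\subsection{Results}
We first fix the terminology.

\begin{definition}[Weighted simple maps and weighted roofs]\hfill
\begin{enumerate}
\item Let $Y$ be a smooth closed subvariety of codimension $r\ge2$ in a smooth variety $X$, and let $a=(a_1,\dots,a_r)$ be positive integers with greatest common divisor one.
A \emph{weighted blow-up} along $Y$ with weights $a$ is a morphism $\Proj\bigoplus_{n\geq0} I_n\to X$ with ideals $I_n$ of the following form:
\'etale locally there is a part $x_1,\dots,x_r$ of a coordinate system such that $Y=\{x_1=\dots=x_r=0\}$ and $I_n$ is generated by the monomials $x^\alpha$ with $\sum a_j\alpha_j\ge n$.
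\item A birational map $\chi\colon X_1\dto X_2$ of smooth projective varieties is \emph{weighted simple} if it is an isomorphism in codimension one, is not an isomorphism, and equals $f_2\circ f_1^{-1}$ for weighted blow-ups $f_i\colon\tX\to X_i$.
We write $Y_i$ for their centers.
The codimensions and weights on the two sides are allowed to differ.
\item A \emph{cone bundle} with weights $a$ over $Y$ is a $\Gm$-variety $C=\Spec_Y\sA$, where the graded algebra $\sA$ is locally $\cO_Y[x_1,\dots,x_r]$ with $\deg x_j=a_j>0$.
Removing the vertex section gives a \emph{punctured cone bundle}.
\item A \emph{double cone} is a $\Gm$-variety $U$ with two structures $p_i\colon U\to Y_i$ of punctured cone bundle, of ranks $r_i\ge2$, over smooth projective varieties, such that $U/\Gm\to Y_1\times Y_2$ is finite.
It is a \emph{weighted roof} if $\Gm$ acts faithfully and both bases have Picard number one.
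\end{enumerate}
\end{definition}

A $K$-equivalent map is always an isomorphism in codimension one, so simple $K$-equivalent maps are weighted simple.
Roofs are the quotients $U/\Gm$ of the weighted roofs with $r_1=r_2$ and all weights equal to one.

\begin{theorem}[Structure theorem]\label{thm:structure}
Let $\chi$ be a weighted simple map.
The punctured weighted normal cones of $Y_1$ and $Y_2$ coincide and form a double cone $U$.
There are a smooth projective variety $M$ and smooth morphisms $h_i\colon Y_i\to M$ with $h_1\circ p_1=h_2\circ p_2$ such that
\begin{enumerate}
\item each fiber of $h_i$ is a Fano manifold of Picard number one;
\item each fiber of $U\to M$ is a weighted roof.
\end{enumerate}
Conversely, every weighted roof arises from a weighted simple map.
\end{theorem}

In Section~\ref{sect:class} we construct the following weighted roofs.
In each case the two bases are isomorphic to the same variety $V$, and the weights are the same on both sides.
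\[
\begin{array}{llll}
\text{Type} & V & \text{Weights} & \dim X_i-\dim M\\[3pt]
A_s^{[k]}\ (s\ge1,\ k\ge2) & \bP^s & (1,k,\dots,k),\ r=s+1 & 2s+1\\[3pt]
C_m^{[2]}\ (m\ge2) & \LG(m,2m) & (1,\dots,1,2),\ r=m+1 & \binom{m+2}{2}\\[3pt]
G_2^{[3]} & K(G_2) & (1,1,3) & 8
\end{array}
\]
Here $\LG(m,2m)$ is the Lagrangian Grassmannian and $K(G_2)$ is the five-dimensional adjoint variety of $G_2$.
We say that $\chi$ is of one of these types if all fibers of $U\to M$ are.
Our main result is the following.

\begin{theorem}[Classification]\label{thm:main}
Let $\chi$ be a weighted simple map, and assume that $f_1$ and $f_2$ are not both ordinary blow-ups.
Then:
\begin{enumerate}
\item $\chi$ is $K$-equivalent and is of type $A_s^{[k]}$, $C_m^{[2]}$ or $G_2^{[3]}$. All these types occur.
\item Let $C\to V$ be the cone bundle of the corresponding weighted roof.
The formal completion of $X_i$ along any fiber of $h_i$ is isomorphic to that of $C\times\bA^{\dim M}$ along $V\times\{0\}$, compatibly with the weighted blow-ups.
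\end{enumerate}
\end{theorem}

The proof does not use the classification of Rampazzo and Zhang.
Combining the two results gives:

\begin{corollary}
In every dimension, a weighted simple $K$-equivalent map is of one of Kanemitsu's eight types or of type $A_s^{[k]}$, $C_m^{[2]}$ or $G_2^{[3]}$.
\end{corollary}

In Section~\ref{sect:symp} we deduce that on a symplectic variety such a map is a Mukai flop.

\begin{remark}
Type $A_1^{[k]}$ is Reid's pagoda, and $A_s^{[k]}$ is a base change of the standard flop.
We have not found the flops of types $C_m^{[2]}$ and $G_2^{[3]}$ in the literature.

Several ideas in the proofs come from earlier work.
The proof of Theorem~\ref{thm:structure} follows the plan of \cite[Section~2]{Kan22} and uses the quotient theorem proved there.
Proposition~\ref{prop:ineq} is the inequality of \cite[Lemma~2.4]{RZ26}, with the argument of that paper adapted to unequal ranks.
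Fixed loci of finite subgroups are used as in the study of circle actions, for example in \cite{LT12}.
The use of the hard Lefschetz theorem in Lemma~\ref{lem:extension} goes back to Bloch and Gieseker \cite{BG71}, and the passage to flag bundles in Proposition~\ref{prop:twoweights} is that of \cite{ORS22}.

Smoothness of the $X_i$ is essential.
For orbifolds, already the toric flops of \cite[Section~4]{Kaw02} have weights outside our list.
We do not treat that case.
\end{remark}

\begin{convention}
We work over $\bC$, and varieties are irreducible.
Projectivizations are in the sense of Grothendieck.
A \emph{smooth $\bP^n$-fibration} is a smooth projective morphism with fibers $\bP^n$; it need not come from a vector bundle.
We often omit pull-backs of line bundles and write tensor products additively.
\end{convention}

\section{Preliminaries}

\subsection{Cone bundles}
Let $C=\Spec\sA$ be a cone bundle of rank $r\ge2$ over a smooth projective variety $Y$, and let $U$ be its punctured cone bundle.
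The quotient $E=U/\Gm=\Proj\sA$ is a normal projective variety with quotient singularities.
It is a Zariski locally trivial bundle of weighted projective spaces over $Y$.

Let $\cO(n)$ be the equivariant line bundle whose invariant local sections are the homogeneous functions of degree $n$, and let $\xi$ be the class of $\cO(1)$.
Put
\[
\sC_w=(\sA_+/\sA_+^2)_w .
\]
This is a vector bundle on $Y$, with local basis the coordinates of weight $w$.
Since $C$ is a bundle of affine spaces and $C\setminus U$ has codimension at least two,
\begin{equation}\label{eq:pic}
\Pic^{\Gm}(U)=\Pic(Y)\oplus\bZ\xi .
\end{equation}
Since the stabilizers on $U$ are finite, the equivariant Gysin sequence of $Y\subset C$ gives
\begin{equation}\label{eq:coh}
H^*(E,\bQ)=H^*_{\Gm}(U,\bQ)=H^*(Y,\bQ)[\xi]\Big/\Big(\prod_w c_{\mathrm{top}}\big(\sC_w^\vee\otimes\cO(w)\big)\Big).
\end{equation}

For $e\geq 1$ let $U^e$ be the fixed locus of $\mu_e\subset\Gm$, and put $E^e=U^e/\Gm$.
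The locus $U^e$ is cut out by the coordinates whose weights are not divisible by $e$.
If it is not empty, it is a punctured cone bundle over $Y$ with the remaining weights.
The largest weight is the largest order of a stabilizer.
In particular, the two sides of a double cone have the same largest weight.

For a double cone we write $g_i\colon E\to Y_i$ for the two projections, and $C_i$, $\sA^{(i)}$, $\sC^{(i)}_w$ for the objects attached to $p_i$.

\subsection{The double cone of a weighted simple map}
The \emph{weighted normal cone} of a weighted blow-up is the cone bundle $\Spec_Y\bigoplus I_n/I_{n+1}$.

\begin{proposition}\label{prop:double}
Let $\chi$ be a weighted simple map.
\begin{enumerate}
\item The morphisms $f_1$ and $f_2$ have the same exceptional divisor $E$, and $(f_1,f_2)$ is finite.
\item The two punctured weighted normal cones are equivariantly isomorphic over $E$. Hence they form a double cone $U$.
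\item $\chi$ is $K$-equivalent if and only if the weights of $f_1$ and of $f_2$ have the same sum.
\end{enumerate}
\end{proposition}

\begin{proof}
The exceptional divisors are irreducible, and they agree because $\chi$ is an isomorphism in codimension one.
Each $f_i$ has relative Picard number one.
If one curve were contracted by both, they would contract the same curves, and $\chi$ would be an isomorphism.
This proves (1).

For (2), consider one of the blow-ups, $\tX\to X$, and put $D=\Spec_X\bigoplus_{n\in\bZ}I_nt^n$, where $I_n=\cO_X$ for $n\le0$.
This variety is smooth, with local coordinates $s=t^{-1}$, $u_j=x_jt^{a_j}$ and the coordinates of $Y$.
The open set $D^\circ$ obtained by removing $\{u=0\}$ has geometric quotient $\pi\colon D^\circ\to\tX$.
The divisor $\{s=0\}$ in $D^\circ$ is the punctured weighted normal cone, and its complement is $(X\setminus Y)\times\Gm$.
On $\bC(X)$, the order along $\{s=0\}$ is a multiple of $\ord_E$.
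It equals $\ord_E$ because $\gcd(a_j)=1$.
Therefore the degree $n$ part of $\pi_*\cO_{D^\circ}$ is the divisorial sheaf $\cO_{\tX}(-nE)$, and the punctured weighted normal cone is
\[
\Spec_{E}\bigoplus_{n\in\bZ}\cO_{\tX}(-nE)/\cO_{\tX}(-(n+1)E).
\]
This depends only on $(\tX,E)$.

Finally, (3) follows from the formula $K_{\tX}=f^*K_X+(\sum a_j-1)E$.
\end{proof}

By (1), $\tX$ is the normalization of the graph of $\chi$.
So $U$ and the weights are invariants of $\chi$, and the maps in Theorem~\ref{thm:main} are not simple.

\section{Varieties with two weighted projective bundle structures}

\subsection{The quotient by chains}
Let $U$ be a double cone.
Call two points of $Y_1$ \emph{equivalent} if they are joined by a connected chain of sets $g_1(g_2^{-1}(y))$ with $y\in Y_2$.
Call $U$ \emph{chain-connected} if there is only one equivalence class.
This condition is symmetric in the two sides.
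It implies that the $Y_i$ are rationally connected, hence simply connected with $H^1(\cO_{Y_i})=0$.

\begin{lemma}\label{lem:trivial}
Let $U$ be chain-connected, and let $\sN_i$ be vector bundles on $Y_i$ such that $p_1^*\sN_1\simeq p_2^*\sN_2$ equivariantly.
Then $\sN_1$ and $\sN_2$ are trivial.
\end{lemma}

\begin{proof}
Taking invariants gives $g_1^*\sN_1\simeq g_2^*\sN_2$.
Let $Z_0$ be a point of $Y_1$, and let $Z_{j+1}=Z_j\times_{Y_1}E\times_{Y_2}E$, mapped to $Y_1$ through the last factor.
The $Z_j$ are projective varieties, and by induction $\sN_1$ becomes trivial on each of them.
Their images are closed, irreducible and increasing, and they cover $Y_1$.
So some $Z_j\to Y_1$ is surjective, and $\sN_1$ and its dual are nef.
By \cite[Theorem~1.18]{DPS94}, such a bundle is a successive extension of unitary flat bundles.
As $Y_1$ is simply connected and $H^1(\cO_{Y_1})=0$, it is trivial.
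The same applies to $\sN_2$.
\end{proof}

\begin{theorem}\label{thm:quotient}
For every double cone $U$ there are a smooth projective variety $M$ and smooth morphisms $h_i\colon Y_i\to M$ with $h_1\circ p_1=h_2\circ p_2$, such that each fiber of $U\to M$ is a chain-connected double cone over Fano manifolds with Picard group $\bZ$.
\end{theorem}

\begin{proof}
The maps $g_i$ are equidimensional with irreducible fibers, and $E$ is normal.
In this situation \cite[Theorem~2.2]{Kan22} provides a morphism $h_1\colon Y_1\to M$ onto a normal projective variety whose fibers are the equivalence classes, and these are irreducible of constant dimension.
By the rigidity lemma, $h_1\circ g_1=h_2\circ g_2$ for a morphism $h_2$.

Let $F_i$ be the reduced fiber of $h_i$ over a point of $M$.
Since the $p_i$ are smooth, $p_1^{-1}(F_1)=p_2^{-1}(F_2)$ as schemes.
The singular locus of this scheme is $p_i^{-1}(\operatorname{Sing}F_i)$ for both $i$.
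Thus $\operatorname{Sing}F_1$ is a union of equivalence classes properly contained in $F_1$, so it is empty.
Hence $F_1$ and $F_2$ are smooth, and $p_1^{-1}(F_1)$ is a chain-connected double cone over them.
Its normal bundle in $U$ is the pull-back of $N_{F_i/Y_i}$ for both $i$.
By Lemma~\ref{lem:trivial}, $N_{F_1/Y_1}$ is trivial.

As $H^1(\cO_{F_1})=0$, the deformations of $F_1$ in $Y_1$ are unobstructed.
Their universal family over a small ball $T$ maps isomorphically onto an analytic neighborhood of $F_1$.
Each member is contracted by $h_1$, so it is a whole fiber for reasons of dimension.
Thus $T$ maps bijectively onto an open subset of $M$, and this map is an isomorphism because $M$ is normal.
Hence $M$ and $h_1$ are smooth, and so is $h_2$.

For $L\in\Pic(F_1)$, write $p_1^*L=p_2^*L'+n\xi$ using \eqref{eq:pic}.
The homomorphism $L\mapsto n$ is injective by Lemma~\ref{lem:trivial}, so $\Pic(F_1)\simeq\bZ$.
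Being uniruled, $F_1$ is Fano, and likewise $F_2$.
\end{proof}

From now on the bases of a weighted roof are denoted by $V_1$ and $V_2$.

\begin{corollary}\label{cor:kappa}
A weighted roof is chain-connected, and its bases are Fano.
The ample generators $H_i$ of $\Pic(V_i)$ satisfy
\[
H_1+H_2=\kappa\xi\quad\text{in }\Pic^{\Gm}(U)
\]
for some integer $\kappa>0$.
In particular, $\xi$ is an ample class on $E$.
\end{corollary}

\begin{proof}
The morphism $h_1$ contracts a curve and $\rho(V_1)=1$, so $M$ is a point.
By \eqref{eq:pic}, both $(H_1,\xi)$ and $(H_2,\xi)$ are bases of $\Pic^{\Gm}(U)$.
So $H_1=\pm H_2+\kappa\xi$.
Restriction to a fiber of $g_2$ shows $\kappa>0$, and restriction to a fiber of $g_1$ then determines the sign.
\end{proof}

\subsection{An inequality for two projective space fibrations}
For roofs, the next statement is \cite[Lemma~2.4]{RZ26}.
We need it when the fibers have different dimensions, so we give the argument of Rampazzo and Zhang in that setting.

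\begin{proposition}\label{prop:ineq}
Let $W$ be a Fano manifold of Picard number two whose extremal contractions $\pi_i\colon W\to B_i$ are smooth $\bP^{r_i-1}$-fibrations.
Let $\ell_i$ be a line in a fiber of $\pi_i$, and assume that $k_1=K_{\pi_1}\cdot\ell_2$ and $k_2=K_{\pi_2}\cdot\ell_1$ are positive.
Then $k_1k_2<r_1r_2$.
\end{proposition}

\begin{proof}
Choose $\eta_i\in H^2(B_i,\bQ)$ with $\eta_1\cdot\ell_2=\eta_2\cdot\ell_1=1$.
Then
\[
c_1(T_{\pi_1})=r_1\eta_2-k_1\eta_1,\qquad c_1(T_{\pi_2})=r_2\eta_1-k_2\eta_2 .
\]
By \cite[Theorem~2.2]{Kan22}, $W$ is connected by chains of fibers.
So it is the image of a tower of projective space fibrations over a point, and it has no odd rational cohomology.
We grade cohomology by half the degree.
The projective bundle formula gives $H^*(W)=H^*(B_1)[\eta_2]/(G_1(\eta_2))$, where
\[
G_1(t)=\prod_{j=1}^{r_1}(t-x_j)=t^{r_1}-k_1\eta_1t^{r_1-1}+\cdots,\qquad c(T_{\pi_1})=\prod_{j=1}^{r_1}(1+\eta_2-x_j)
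\]
with formal Chern roots $x_j$.
For a fibration that does not come from a vector bundle, these formulas are checked after base change along $\pi_1$ itself.
The same holds for $\pi_2$.

\emph{Step 1: $k_1k_2\le r_1r_2$.}
Choose graded polynomial rings $S_i=\bC[\eta_i,u_{i1},u_{i2},\dots]$ in finitely many variables of positive degree, surjecting onto $H^*(B_i,\bC)$.
Let $I$ be the kernel of the surjection $S=S_1\otimes S_2\to H^*(W,\bC)$.
Lift $G_1$ to a homogeneous element of $S_1[t]$ with the same two leading terms.
Then $I$ is generated by a finite set $\Sigma_1$ of homogeneous elements, consisting of
\begin{itemize}
\item generators of the kernel of $S_1\to H^*(B_1,\bC)$,
\item the element $G_1(\eta_2)$,
\item elements $u_{2j}-\varphi_j$ with $\varphi_j\in S_1[\eta_2]$, one for each $j$.
\end{itemize}
Define $\Sigma_2$ symmetrically.
The only common zero of $\Sigma_i$ in $\Spec S$ is the origin.
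By homogeneity, the sets $K^i_\varepsilon=\{|f|\le\varepsilon\text{ for all }f\in\Sigma_i\}$ are compact neighborhoods of the origin, and they shrink to it as $\varepsilon\to0$.

Put $\lambda_i=k_i/r_i$ and $\nu=\max_i\sqrt{\lambda_i}\,|\eta_i|$.
Let $w$ maximize $\nu$ on $K^1_\varepsilon\cap K^2_\varepsilon$.
By symmetry we may assume $\nu(w)=\sqrt{\lambda_1}\,|\eta_1(w)|>0$.
Evaluate the coefficients of $G_1$ at $w$.
Since $r_1\ge2$, the roots of $G_1(t)=G_1(\eta_2(w))$ have sum $k_1\eta_1(w)$.
So one root $t$ satisfies $|t|\ge\lambda_1|\eta_1(w)|$.
Keep the $S_1$-coordinates of $w$, replace $\eta_2(w)$ by $t$, and adjust the $u_{2j}$ to obtain a point $w'$ with $g(w')=g(w)$ for all $g\in\Sigma_1$.
Then $w'\in K^1_\varepsilon$, and
\[
\nu(w')\ge\sqrt{\lambda_1\lambda_2}\,\nu(w).
\]
For $f\in\Sigma_2$, fix an expression $f=\sum_{g\in\Sigma_1}a_gg$.
Since $w$ and $w'$ tend to the origin,
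\[
f(w')-f(w)=\sum_g\big(a_g(w')-a_g(w)\big)g(w)=o(\varepsilon).
\]
Thus $|f(w')|\le(1+\delta)\varepsilon$ for all $f\in\Sigma_2$, where $\delta\geq 0$ tends to $0$ with $\varepsilon$.
Rescaling $w'$ by $(1+\delta)^{-1}$ according to the grading gives a point of $K^1_\varepsilon\cap K^2_\varepsilon$.
Hence $\nu(w')\le(1+\delta)\nu(w)$, and in the limit $\lambda_1\lambda_2\le1$.

\emph{Step 2: equality is impossible.}
Let $\pi\colon W\to B$ be either fibration, with fiber $\bP^{r-1}$, and let $n=\dim B$.
Then
\[
c_{\dim W-1}(W)=c_{r-1}(T_\pi)\,c_{n-1}(B)+c_{r-2}(T_\pi)\,c_n(B).
\]
We have $\pi_*(c_1(T_\pi)c_{r-1}(T_\pi))=\sum_{j,l}(x_j-x_l)=0$ and $\pi_*(c_1(T_\pi)c_{r-2}(T_\pi))=r\binom r2$.
Therefore
\[
c_1(T_{\pi_i})\cdot c_{\dim W-1}(W)=\binom{r_i}{2}\chi_{\mathrm{top}}(W)>0\qquad(i=1,2).
\]
But $k_1k_2=r_1r_2$ would give $r_2c_1(T_{\pi_1})+k_1c_1(T_{\pi_2})=0$.
\end{proof}

\section{Construction of weighted simple maps}

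The first part of Theorem~\ref{thm:structure} follows from Proposition~\ref{prop:double} and Theorem~\ref{thm:quotient}.
It remains to prove the converse.

\begin{proposition}\label{prop:construction}
Every weighted roof $U$ is the double cone of a weighted simple map.
\end{proposition}

\begin{proof}
Since $\xi$ is ample, $Z=\Spec H^0(U,\cO_U)$ is an affine cone over $E$, and $U$ is the complement of its vertex $o$.
Let $\widetilde C=(U\times\bA^1)/\Gm$, for the action $(u,s)\mapsto(\lambda u,\lambda^{-1}s)$.
It is proper over $Z$.
For both $i$, the map $(u,s)\mapsto s\cdot u$ identifies $\widetilde C$ with the weighted blow-up of $C_i$ along the vertex section, defined by the ideals $\bigoplus_{j\ge n}\sA^{(i)}_j$.

Functions on $U$ extend to $C_i$, so $\widetilde C\to Z$ factors through $C_i$.
The morphism $C_i\to V_i\times Z$ is proper and affine, hence finite.
Thus $H_i$ is ample on $C_i$ over $Z$.

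Choose a projective compactification $\overline Z$ of $Z$ that is smooth away from $o$.
Gluing $C_i$ and $\overline Z\setminus\{o\}$ along $U$ gives a smooth variety $X_i$, proper over $\overline Z$.
Any extension of $H_i$ to $X_i$ is ample over $\overline Z$, so $X_i$ is projective.
Gluing $\widetilde C$ in the same way gives a common weighted blow-up of $X_1$ and $X_2$.
The two blow-ups contract different curves, so $X_1\dto X_2$ is weighted simple, with double cone $U$.
\end{proof}

\section{Examples and classification}\label{sect:class}

\subsection{Examples of weighted roofs}

\begin{example}[Type {$A_s^{[k]}$}]\label{ex:A}
Let $s\ge1$ and $k\ge2$.
Let $U$ be the quotient of
\[
\Big\{(x,y,z)\in(\bA^{s+1}\setminus0)^2\times\bA^1\ \Big|\ \sum_{j=0}^sx_jy_j=z^k\Big\}
\]
by the action $(x,y,z)\mapsto(tx,t^{-1}y,z)$.
Let $\lambda\in\Gm$ act on $U$ by
\[
(x,y,z)\mapsto(x,\lambda^ky,\lambda z)\sim(\lambda^kx,y,\lambda z),
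\]
and put $p_1=[x]$ and $p_2=[y]$.
Over the chart $x_0=1$, the functions $z,y_1,\dots,y_s$ are fiber coordinates for $p_1$, of weights $(1,k,\dots,k)$.
By symmetry $U$ is a weighted roof.
Here $\sC_1=\cO$, and $0\to\sC_1^{\otimes k}\to\sA_k\to\sC_k\to0$ is the Euler sequence, so $\sC_k=T_{\bP^s}$.
\end{example}

\begin{example}[Types {$C_m^{[2]}$} and {$G_2^{[3]}$}]\label{ex:CG}
Let $G$ be a simple group of type $C_m$ with $m\ge2$, or of type $G_2$; in the second case put $m=2$.
Let $\alpha$ be the long simple root and $\beta$ its neighbor.
Put $k=-\langle\alpha,\beta^\vee\rangle$, which is $2$ or $3$ respectively.
Marking these nodes gives
\[
V=G/P_\alpha\xleftarrow{\ p\ }W=G/P_{\alpha,\beta}\xrightarrow{\ q\ }V'=G/P_\beta .
\]
Here $V$ is $\LG(m,2m)$ or $K(G_2)$, the map $p$ is a $\bP^{m-1}$-bundle, and $q$ is the universal family of lines on $V$.
Let $H$ and $L$ be the ample generators of $\Pic V$ and $\Pic V'$.
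Then $T_q=2H-kL$, so the diagonal $\Delta\subset W\times_{V'}W$ has class $H_1+H_2-kL$.

Let $U^\circ$ be the $\Gm$-torsor over $(W\times_{V'}W)\setminus\Delta$ whose functions of degree one are the sections of $L$.
It has two maps $p_1,p_2\colon U^\circ\to V$.
We show that it extends to a weighted roof.

Either projection $(W\times_{V'}W)\setminus\Delta\to W$ is a torsor under the line bundle $-T_q=kL-2H$.
Since $H^1(\bP^{m-1},\cO(k))=0$, this torsor is trivial locally over $V$.
So $p_i$ is locally trivial with fiber $(\bA^m\setminus0)\times\bA^1$, with coordinates $x'=(x_1,\dots,x_m)$ of weight one and $x_0$ of weight $k$.
As $m\ge2$, the algebra $p_{i*}\cO_{U^\circ}$ defines a cone bundle $C_i$ with weights $(1,\dots,1,k)$.
It has $\sC_1=p_*L$ and $\sC_k=2H$.
Its punctured cone bundle $U_i$ contains $U^\circ$, with complement of codimension $m$.

It remains to identify $U_1$ with $U_2$.
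On $U^\circ$ we have $H_2=k\xi-H_1$.
So for $\sigma\in H^0(V,H)$, the section $p_2^*\sigma$ is given, locally over the base of $p_1$, by a function $c(v)x_0+f(v,x')$ of degree $k$.
This function is $p_2^*\sigma$ divided by the equation of $\Delta$.
Since $x_0$ has a simple pole along $\Delta$, where $p_1=p_2$, the coefficient $c$ equals $\sigma$ up to a unit.
These sections therefore have no common zero on $U_1$.
As $H$ is very ample, $p_2$ extends to $U_1$.
Since $C_2$ is affine over $V$, the inclusion $U^\circ\to C_2$ then extends to $U_1$ as well.

The functions $p_1^*\sigma\cdot p_2^*\sigma'$ have degree $k$.
They vanish on the vertex section of $C_2$ and have no common zero on $U_1$.
So $U_1$ maps to $U_2$, and by symmetry this map is an isomorphism.
Finally $H_1+H_2=k\xi$ shows that $E\to V\times V$ is finite.
Thus $U_1=U_2$ is a weighted roof.
\end{example}

\begin{remark}
The construction also works for the short simple root of $G_2$, with $k=1$.
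It then gives a roof of $\bP^2$-bundles over the five-dimensional quadric, which is of type $G_2^\dagger$ by \cite[Theorem~5.12]{Kan22}.
So $G_2^\dagger$ and $G_2^{[3]}$ come from the two projections of the same flag manifold.
\end{remark}

\subsection{Classification of weighted roofs}
The rest of this section proves the following theorem.

\begin{theorem}\label{thm:class}
A weighted roof with largest weight $d>1$ is of type $A_s^{[k]}$, $C_m^{[2]}$ or $G_2^{[3]}$.
\end{theorem}

Suppose that $d$ occurs only once among the weights of $p_1$.
Then $E^d\simeq V_1$ is a projective bundle over $V_2$.
Since $\rho(V_1)=1$ and $\dim V_2>0$, this bundle is an isomorphism, and $d$ occurs only once for $p_2$.
So there are two cases: $d$ is repeated on both sides, or it occurs once on both sides.

\subsection{A repeated largest weight}
The next two lemmas will be used in both cases.

\begin{lemma}\label{lem:extension}
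Let $U$ be a weighted roof and let $e>1$ be one of its weights.
Assume that, on each side, at least two weights are divisible by $e$ and all the other weights are smaller than $e$.
Then on each side exactly one weight $w$ is not divisible by $e$, and $\sC^{(i)}_w$ is trivial.
Moreover $r_1=r_2$ and $V_1\simeq V_2\simeq\bP^{r_1-1}$.
\end{lemma}

\begin{proof}
Let $t\ge1$ be the codimension of $U^e$ in $U$, and put $s_i=r_i-t$ and $n_i=\dim V_i$.
For the action of $\Gm/\mu_e$, the variety $U^e$ is a weighted roof over $V_1$ and $V_2$, so it is chain-connected.
Decompose its conormal bundle in $U$ under $\mu_e$.
For $0<w<e$, the summand of character $w$ has the coordinates of weight $w$ as a local basis, on either side.
So it equals $p_i^*\sC^{(i)}_w\otimes\cO(-w)$ for both $i$.
By Lemma~\ref{lem:trivial}, all $\sC^{(i)}_w$ with $w<e$ are trivial.

The relation in \eqref{eq:coh} now has the form $\xi^t\gamma_i=0$, where $\gamma_i$ is a monic polynomial of degree $s_i$ in $\xi$ over $H^*(V_i,\bQ)$.
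As $s_i<r_i$, the class $\gamma_i\in H^{2s_i}(E,\bQ)$ is not zero.
The hard Lefschetz theorem holds for projective varieties with quotient singularities \cite[Theorem~1.13]{Ste77}, and $\xi$ is ample.
Hence
\[
2s_i+t>\dim E=n_i+s_i+t-1,
\]
that is, $n_i\le s_i$.
On the other hand, the fibers of $g_2$ are finite over $V_1$, and conversely.
So $n_1\ge s_2+t-1$ and $n_2\ge s_1+t-1$.
It follows that $t=1$ and $n_1=n_2=s_1=s_2$.

Each $V_i$ is now the image of a weighted projective space, hence of a projective space.
A smooth projective variety with this property is a projective space \cite[Theorem~4.1]{Laz84}.
\end{proof}

\begin{lemma}\label{lem:pagoda}
Let $U$ be a weighted roof over $V_1=V_2=\bP^s$, $s\geq1$, with $s+1$ weights $(w,d,\dots,d)$, where $w<d$.
Assume that $\sC^{(1)}_w$ is trivial, and that $(g_1,g_2)$ embeds $E^d$ as the divisor $\sum x_jy_j=0$, with $\cO(d)=\cO(1,1)$ on it.
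Then $U$ is of type $A_s^{[d]}$.
\end{lemma}

\begin{proof}
We work on the side of $p_1$.
Restricting Corollary~\ref{cor:kappa} to $E^d$ gives $\kappa=d$.
So the $y_j$ define a map $\cO_{\bP^s}(1)^{\oplus s+1}\to\sA_d$, whose composite with $\sA_d\to\sC_d$ is surjective.
The section $\sigma=\sum x_jy_j$ of $\sA_d$ maps to zero in $\sC_d$.
It is not zero, because the finite map $E\to\bP^s\times\bP^s$ is surjective.

The map $\sA_d\to\sC_d$ has a nonzero kernel only if $w$ divides $d$.
Thus $w=1$, and the kernel is $\cO\cdot z^d$, where $z$ is a global generator of $\sA_1=\sC_1$.
After rescaling $z$ we have $\sigma=z^d$.
Hence $\cO_{\bP^s}(1)^{\oplus s+1}\to\sA_d$ is surjective, so it is an isomorphism, and
\[
\sA=\Sym\big(\cO_{\bP^s}(1)^{\oplus s+1}\big)[z]/(\sigma-z^d).
\]
Since $p_2=[y]$, this is Example~\ref{ex:A}.
\end{proof}

\begin{proposition}\label{prop:repeated}
If the largest weight $d>1$ is repeated, then $U$ is of type $A_s^{[d]}$ with $s\ge2$.
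\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:extension} with $e=d$, and put $s=r_1-1$.
Then $E^d$ has two $\bP^{s-1}$-bundle structures over $\bP^s$ with common tautological bundle $\cO(d)$, so it is a roof.
By \cite[Theorem~5.12]{Kan22}, a roof of $\bP^{s-1}$-bundles with $s$-dimensional bases is of type $A^M_s$, that is, the incidence divisor in $\bP^s\times\bP^s$.
Now Lemma~\ref{lem:pagoda} applies.
\end{proof}

\subsection{A largest weight of multiplicity one}
Assume now that $d>1$ occurs once.
We identify $V_1$ and $V_2$ with $V=E^d$.
The line bundles $\sC^{(1)}_d$ and $\sC^{(2)}_d$ are then identified as well, since both pull back to $\cO(d)$ on $U^d$.

Let $B_i\to V$ be the punctured cone bundle of the subalgebra of $\sA^{(i)}$ generated in degrees less than $d$.
Forgetting the coordinate of weight $d$ gives an equivariant bundle of affine lines
\[
q_i\colon U^\circ:=U\setminus U^d\longrightarrow B_i .
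\]
Let $P_i\to B_i$ be the $\bP^1$-bundle obtained by adding a section $\Delta_i$ at infinity.
The key point is that the two compactifications agree.

\begin{lemma}\label{lem:infinity}
The identity of $U^\circ$ extends to an isomorphism $P_1\simeq P_2$.
On the sections at infinity it induces an equivariant isomorphism $B_1\simeq B_2$ over $V$.
Write $P$, $\Delta$ and $B$ for the identified varieties.
Then the normal bundle of $\Delta\simeq B$ is $N=\sC_d\otimes\cO(-d)$, and equivariantly
\begin{equation}\label{eq:2Delta}
q_1^*N\otimes q_2^*N\simeq\cO_P(2\Delta).
\end{equation}
\end{lemma}

\begin{proof}
Take local coordinates $(v,x',x_0)$ for $p_1$.
Here $v$ are analytic coordinates on $V$, the coordinate $x_0$ has weight $d$, and $x'$ stands for the other fiber coordinates.
Near $\Delta_1$ we use $(v,x',y)$ with $y=1/x_0$.
This shows that the normal bundle of $\Delta_1$ is $\sC_d\otimes\cO(-d)$.

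Let $\varphi$ be a holomorphic function, homogeneous of degree $n$, on an invariant neighborhood of a point of $U^d=\{x'=0\}$.
Expand it in $x'$ on the slice $x_0=1$ and use homogeneity.
Writing $|\alpha|$ for the weighted degree, we obtain
\begin{equation}\label{eq:expansion}
\varphi=\sum_{|\alpha|\equiv n\bmod d}c_\alpha(v)\,x'^{\alpha}\,y^{(|\alpha|-n)/d},
\end{equation}
valid for $x'$ in any bounded set and $y$ sufficiently small.
If $0\le n<d$, no exponent of $y$ is negative.
So $\varphi$ extends across $y=0$, where it becomes a homogeneous polynomial of degree $n$ in $x'$.
If $n=jd$ and $\varphi$ does not vanish on $U^d$, then $\varphi$ is $y^{-j}$ times a unit near $y=0$.

Apply this to the coordinates $(\bar v,\bar x',\bar x_0)$ of $p_2$.
We see that $\bar v$, $\bar x'$ and $\bar y=1/\bar x_0$ extend holomorphically across $y=0$, with $\bar v=v$ and $\bar y=0$ there.
The same holds with the two sides exchanged.
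So at $y=0$ we get mutually inverse graded polynomial maps between $x'$ and $\bar x'$, and in particular $x'\neq0$ corresponds to $\bar x'\ne0$.
Thus the birational map $P_1\dto P_2$ is an isomorphism, and it induces $B_1\simeq B_2$ over $V$.

By Corollary~\ref{cor:kappa}, $p_1^*\sC_d\otimes p_2^*\sC_d\simeq\cO(n)$ on $U$ for some $n$.
Restriction to $U^d$ gives $n=2d$.
Under this isomorphism, a product of local generators of $\sC_d$ becomes a nowhere vanishing function of degree $2d$.
By \eqref{eq:expansion} it is $y^{-2}$ times a unit near $\Delta$.
This gives \eqref{eq:2Delta}.
\end{proof}

In particular the two sides have the same weights.

\begin{lemma}\label{lem:foliation}
The variety $B$ has a $\Gm$-invariant regular foliation by curves with tangent bundle $N$.
For each $b\in B$, the map $q_2$ sends $q_1^{-1}(b)\simeq\bP^1$ isomorphically onto the leaf through $b$.
If $\Gm$ acts freely on $B$, the same statements hold for the quotients of $P$ and $B$ by $\Gm$.
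\end{lemma}

\begin{proof}
The line bundle $T_{q_1}(-2\Delta)$ is trivial on the fibers of $q_1$ and equals $N^{-1}$ on $\Delta$.
With \eqref{eq:2Delta} this gives $T_{q_1}\simeq q_2^*N$.
Hence $dq_2\colon T_{q_1}\to q_2^*T_B$ is the pull-back of an equivariant map $N\to T_B$.
If this map vanished at $b$, then $q_2^{-1}(b)$ would be everywhere tangent to $T_{q_1}$, and so would be a fiber of $q_1$.
That is impossible, because $q_1^*N$ has degree two on $q_2^{-1}(b)$.
So $N\subset T_B$ is a regular foliation.

By construction, $q_2$ maps $q_1^{-1}(b)$ locally biholomorphically into a leaf.
This leaf contains $b$, since $q_1=q_2$ on $\Delta$.
By compactness the map is an unramified covering of the leaf by $\bP^1$, hence an isomorphism.
Since \eqref{eq:2Delta} is equivariant, the same proof applies to the quotients when the action is free.
\end{proof}

\begin{lemma}\label{lem:divide}
Every weight divides $d$.
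\end{lemma}

\begin{proof}
Otherwise let $w$ be the largest weight that does not divide $d$.
No other weight is a multiple of $w$, so $B^w/\Gm=\bP_V(\sC_w)$ is a rationally connected projective manifold.
We have $U^w\subset U^\circ$, and both $q_i$ map $U^w$ isomorphically onto $B^w$.
So $q_2\circ q_1^{-1}$ induces an automorphism of $\bP_V(\sC_w)$.
It has a fixed point by the holomorphic Lefschetz formula.
Thus there are $u\in U^w$ and $\lambda\in\Gm$ with $q_2(u)=\lambda b$, where $b=q_1(u)$.

Let $\Gamma$ be the leaf through $b$.
By Lemma~\ref{lem:foliation}, $\lambda b$ lies on $\Gamma$, and $\lambda b\ne b$ because $u\notin\Delta$.
So the stabilizer of $\Gamma$ in $\Gm$ contains both $\lambda$ and $\mu_w$.
Its image in $\operatorname{Aut}(\Gamma)=\mathrm{PGL}_2$ is a finite cyclic group or a torus, so all nontrivial elements of this image have the same fixed points.
The group $\mu_w$ fixes $b$, and it acts nontrivially on $T_b\Gamma=N_b$ because $w\nmid d$.
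Hence $\lambda b=b$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:twoweights}
Suppose that the weights are $(1,\dots,1,k)$, with $m\ge1$ ones and $k\ge2$.
Then $U$ is of type $A_1^{[k]}$ if $m=1$, and of type $C_m^{[2]}$ or $G_2^{[3]}$ if $m\ge2$.
\end{proposition}

\begin{proof}
Here $B$ is a $\Gm$-torsor over $W=\bP_V(\sC_1)$.
Let $p\colon W\to V$ be the projection and $L=\cO(1)$ the tautological bundle.
By Lemma~\ref{lem:foliation}, $W$ has a regular foliation with leaves $\bP^1$.
By Reeb stability, the leaves are the fibers of a smooth $\bP^1$-fibration $q\colon W\to V'$.
The base $V'$ is a component of the Hilbert scheme of $W$, so it is projective.
Moreover
\[
P/\Gm=W\times_{V'}W,\qquad T_q=p^*\sC_k\otimes L^{-k}.
\]
Since the $q_i$ are equivariant, $q_1^*L\simeq q_2^*L$.
Hence $L$ is trivial on every fiber $\Gamma$ of $q$, and $\sC_k$ has degree two on $\Gamma$.

If $m=1$, then $W=V$ has Picard number one, so $V=\Gamma=\bP^1$.
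Then $\sC_1$ is trivial, $\sC_k=\cO_{\bP^1}(2)$, and $E^k$ is the diagonal of $\bP^1\times\bP^1$.
So Lemma~\ref{lem:pagoda} applies.

Let $m\ge2$, and let $\ell$ be a line in a fiber of $p$.
The two extremal rays of $W$ are spanned by $\ell$ and $\Gamma$.
So $W$ is Fano and $L$ is nef.
Also $K_q\cdot\ell=k$.

\emph{Step 1: $H^0(\Gamma,T_p|_\Gamma)=0$ for every $\Gamma$.}
Otherwise the relative Euler sequence gives two linearly independent maps $p^*\sC_1|_\Gamma\to\cO_\Gamma$.
Every nonzero combination of them is surjective, since $\sC_1$ is nef.
So they define a surjection onto $\cO_\Gamma^{\oplus2}$, and hence a morphism $\gamma\colon\Gamma\times\bP^1\to W$.
It maps each $\{t\}\times\bP^1$ isomorphically onto a line in a fiber of $p$.
On each $\Gamma\times\{u\}$, the bundles $L$ and $T_q$ have degrees $0$ and $2$, so this curve maps isomorphically onto a fiber of $q$.
Then $\gamma^*T_q$ is the pull-back of $T_\Gamma$, which is trivial on $\{t\}\times\bP^1$.
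This contradicts $T_q\cdot\ell=-k$.

\emph{Step 2: $T_p|_\Gamma\simeq\cO_{\bP^1}(-1)^{\oplus m-1}$ for every $\Gamma$.}
By Step 1 all summands of $T_p|_\Gamma$ are negative, so $K_p\cdot\Gamma\ge m-1$.
Proposition~\ref{prop:ineq} gives $k\,(K_p\cdot\Gamma)<2m$.
Since $k\ge2$, we get $K_p\cdot\Gamma=m-1$, as required.

\emph{Step 3: identification of $W$.}
The complete flag bundle $\mathbf F$ of $\sC_1$ has Picard number $m$ and carries $m-1$ smooth $\bP^1$-fibrations over $V$.
It is also the complete flag bundle of $T_p$ over $W$.
By Step 2, the Azumaya algebra $\mathcal{E}nd(T_p)$ is trivial on the fibers of $q$, so it descends to $V'$.
Hence $\mathbf F$ is the pull-back of a flag bundle on $V'$.
This gives one more smooth $\bP^1$-fibration of $\mathbf F$, whose fibers are not contracted in $V$.

By \cite[Theorem~A.1]{OSW16}, a projective manifold of Picard number $m$ with $m$ smooth $\bP^1$-fibrations, whose fiber classes are linearly independent, is the complete flag manifold of a semisimple group $G$.
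So $V=G/P_\alpha$, $V'=G/P_\beta$ and $W=G/P_{\alpha,\beta}$ for two simple roots $\alpha$ and $\beta$.
Removing $\alpha$ from the Dynkin diagram leaves a diagram of type $A_{m-1}$ with $\beta$ at an end.
Moreover $-\langle\alpha,\beta^\vee\rangle=K_q\cdot\ell=k\ge2$.
Therefore $G$ is of type $C_m$ or $G_2$, and $\alpha$ is the long simple root.

Now $L$ is the ample generator of $\Pic V'$, and $U^\circ=P\setminus\Delta$ is the variety $U^\circ$ of Example~\ref{ex:CG}, with the same two projections.
Since $U^k$ has codimension $m\ge2$, we have $\sA^{(i)}=p_{i*}\cO_{U^\circ}$.
Hence $U$ is the weighted roof of that example.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Proposition~\ref{prop:repeated} we may assume that $d$ occurs once.
Let $e$ be the second largest weight and $m$ its multiplicity.
By Lemma~\ref{lem:divide}, $k=d/e$ is an integer, and $k\ge2$.
For the action of $\Gm/\mu_e$, the variety $U^e$ is a weighted roof with weights $(1,\dots,1,k)$.
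By Proposition~\ref{prop:twoweights}, $V$ is $\bP^1$ (with $m=1$), $\LG(m,2m)$ or $K(G_2)$.
If $e>1$, Lemma~\ref{lem:extension} gives $V\simeq\bP^{m+1}$, which is false in all three cases.
So $e=1$, and Proposition~\ref{prop:twoweights} applies to $U$ itself.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (1)]
Apply Theorem~\ref{thm:class} to the fibers of $U\to M$.
The weights determine the type, so all fibers have the same type.
The weights agree on the two sides, so $\chi$ is $K$-equivalent by Proposition~\ref{prop:double}.
All types occur by Proposition~\ref{prop:construction}.
\end{proof}

\section{Local structure}

Let $C=\Spec\sA\to V$ be the cone bundle of one of the three types.
Its weights take the two values $1$ and $k$.
Let $\Theta_j$ be the sheaf on $V$ of $\bC$-linear derivations of $\sA$ of degree $j$.

\begin{lemma}\label{lem:vanishing}
$H^1(V,\sA_j)=H^1(V,\Theta_j)=0$ for all $j\ge0$.
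\end{lemma}

\begin{proof}
In all cases $V=G/P_\alpha$ with $\alpha$ a long root.
By the \emph{degrees} of a homogeneous bundle we mean the numbers $\langle\mu,\alpha^\vee\rangle$, where $\mu$ runs over its weights and the signs are chosen so that $H$ has degree one.
For an irreducible bundle these numbers form its splitting type on a line.
By Bott's theorem, a homogeneous bundle with all degrees at least $-1$ has no higher cohomology.

The degrees of $T_V$ are at least $-1$, because $\alpha$ is long.
Those of $\sC_1$ lie in $\{0,1\}$ and those of $\sC_k$ in $\{1,2\}$, by the two examples and Step~2 of Proposition~\ref{prop:twoweights}.
The bundle $\sA_n$ has an increasing filtration with quotients
\[
Q_{n,b}=S^{n-kb}\sC_1\otimes S^b\sC_k\qquad(0\le b\le n/k),
\]
and the degrees of $Q_{n,b}$ are at least $b$.
In particular $H^1(\sA_j)=0$.

The sheaf $\Theta_j$ has a filtration with quotients $\sA_j\otimes T_V$, $\sA_{j+1}\otimes\sC_1^\vee$ and $\sA_{j+k}\otimes\sC_k^\vee$.
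The first two have no higher cohomology, and neither has $Q_{j+k,b}\otimes\sC_k^\vee$ for $b\ge1$.
So it suffices to show that the connecting map
\[
H^0(S^j\sC_1\otimes\sC_k\otimes\sC_k^\vee)\longrightarrow H^1(S^{j+k}\sC_1\otimes\sC_k^\vee)
\]
is surjective.
It sends $\sigma\otimes\mathrm{id}$ to $\sigma\cdot\epsilon$, where $\epsilon$ is the class of the extension
\[
0\to S^k\sC_1\to\sA_k\to\sC_k\to0 .
\]
In type $A_s^{[k]}$ the target is $H^1(\Omega_{\bP^s})$, which is spanned by the class $\epsilon$ of the Euler sequence.
In the other types, $q_*\Omega_q=0$ and $R^1q_*\Omega_q=\cO$ show that the target is
\[
H^1(W,L^j\otimes\Omega_q)=H^0(V,S^j\sC_1)\otimes H^1(W,\Omega_q),\qquad \dim H^1(W,\Omega_q)=1 .
\]
So we only need $\epsilon\ne0$.
A splitting would give a section of $W\times_{V'}W\to W$ disjoint from the diagonal.
This is impossible, since the diagonal of $\Gamma\times\Gamma$ is ample.
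\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (2)]
Let $F\simeq V$ be a fiber of $h_i$, with ideal $\mathfrak m\subset\cO_{X_i}$.
Let $t$ be a system of coordinates on $M$ centered at $h_i(F)$.
Put
\[
J_n=\sum_{2j+l\ge n}I_j\,\mathfrak m^l .
\]
Locally this is the monomial filtration in which $x_j$ has weight $2a_j$ and the lifts of the coordinates $t$ have weight one.
Its associated graded algebra is $\sA[t]$, the algebra of $C\times\bA^{\dim M}$.

Cover $F$ by finitely many small affine open sets.
On each of them, lift $\cO_F$ and the generators of $\sA[t]$ to the completion of $\cO_{X_i}$, taking the lift of $x_j$ in $I_{a_j}$.
This gives local isomorphisms between the two formal completions.
They respect the filtrations $I$ and $J$ and induce the identity on $\sA[t]$.

Suppose that the transition automorphisms differ from the identity by operators that raise the $J$-degree by at least $n\ge1$.
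Their leading terms form a \v Cech cocycle with values in the sheaf of derivations of $\sA[t]$ that have $J$-degree $n$ and do not lower the $\sA$-degree.
This sheaf is a finite direct sum of sheaves $\Theta_j$ and $\sA_j$ with $j\ge0$.
By Lemma~\ref{lem:vanishing}, the cocycle is the coboundary of a family of such derivations.
Correcting the local isomorphisms by their exponentials preserves both filtrations and replaces $n$ by $n+1$.
The corrections converge in the $J$-adic topology.
In the limit we obtain a global isomorphism that respects the ideals $I_n$.
\end{proof}

\section{Symplectic varieties}\label{sect:symp}

Answering a question of Huybrechts, Kanemitsu showed, in a theorem obtained through discussion with Li, that a simple $K$-equivalent map from a projective symplectic manifold is a Mukai flop \cite[Section~6]{Kan22}.
Allowing weights gives no further maps.

\begin{theorem}
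Let $\chi\colon X_1\dto X_2$ be a weighted simple $K$-equivalent map, and assume that $X_1$ has a holomorphic symplectic form.
Then $\chi$ is a Mukai flop.
\end{theorem}

\begin{proof}
By the result just quoted, it suffices to exclude the three types of Theorem~\ref{thm:main}.
Let $A_2$ be a very ample divisor on $X_2$ and $A_1$ its strict transform on $X_1$.
Write $f_1^*A_1=f_2^*A_2+cE$.
Intersecting with a curve contracted by $f_1$ gives $c>0$.
Intersecting with a curve contracted by $f_2$ then shows that $A_1$ is negative on the fibers of $h_1$.
The base locus of $|A_1|$ is contained in $Y_1$.
So all deformations of a line in a fiber of $h_1$ stay in $Y_1$, and hence in fibers of $h_1$.

In each of the three types, the index of $V$ equals the codimension $r$ of $Y_1$.
Hence these lines form a family of dimension
\[
\dim M+\dim V+r-3=\dim X_1-3 .
\]
But on a projective symplectic manifold $X_1$, a smooth rational curve moves in a family of dimension at least $\dim X_1-2$ \cite[Corollary~5.1]{Ran95}.
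This is a contradiction.
\end{proof}

\begin{thebibliography}{OSW16}

\bibitem[BG71]{BG71}
S.~Bloch and D.~Gieseker, \emph{The positivity of the Chern classes of an ample vector bundle}, Invent. Math. \textbf{12} (1971), 112--117.

\bibitem[DPS94]{DPS94}
J.-P. Demailly, T.~Peternell and M.~Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. \textbf{3} (1994), 295--345.

\bibitem[Kan22]{Kan22}
A.~Kanemitsu, \emph{Mukai pairs and simple $K$-equivalence}, Math. Z. \textbf{302} (2022), 2037--2057; arXiv:1812.05392.

\bibitem[Kaw02]{Kaw02}
Y.~Kawamata, \emph{Francia's flip and derived categories}, Algebraic geometry, de Gruyter, Berlin, 2002, pp.~197--215.

\bibitem[Laz84]{Laz84}
R.~Lazarsfeld, \emph{Some applications of the theory of positive vector bundles}, Complete intersections (Acireale, 1983), Lecture Notes in Math., vol.~1092, Springer, 1984, pp.~29--61.

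\bibitem[Li19]{Li19}
D.~Li, \emph{On certain $K$-equivalent birational maps}, Math. Z. \textbf{291} (2019), 959--969.

\bibitem[LT12]{LT12}
H.~Li and S.~Tolman, \emph{Hamiltonian circle actions with minimal fixed sets}, Internat. J. Math. \textbf{23} (2012), no.~8.

\bibitem[ORS22]{ORS22}
G.~Occhetta, E.~A. Romano and L.~E. Sol\'a Conde, \emph{Manifolds with two projective bundle structures}, Proc. Amer. Math. Soc. \textbf{150} (2022); arXiv:2001.06215.

\bibitem[OSW16]{OSW16}
G.~Occhetta, L.~E. Sol\'a Conde and J.~A. Wi\'sniewski, \emph{Flag bundles on Fano manifolds}, J. Math. Pures Appl. \textbf{106} (2016), 651--669.

\bibitem[Ran95]{Ran95}
Z.~Ran, \emph{Hodge theory and deformations of maps}, Compositio Math. \textbf{97} (1995), 309--328.

\bibitem[Rei83]{Rei83}
M.~Reid, \emph{Minimal models of canonical $3$-folds}, Algebraic varieties and analytic varieties (Tokyo, 1981), Adv. Stud. Pure Math., vol.~1, North-Holland, 1983, pp.~131--180.

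\bibitem[RZ26]{RZ26}
M.~Rampazzo and N.~Zhang, \emph{A classification of simple $K$-equivalences by roof type}, preprint, arXiv:2612.40882.

\bibitem[Ste77]{Ste77}
J.~H.~M. Steenbrink, \emph{Mixed Hodge structure on the vanishing cohomology}, Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, pp.~525--563.

\end{thebibliography}
\end{document}
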